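\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Fully Proportional Representation by One Greedy Algorithm:\\ A Short Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Skowron, Faliszewski, and Slinko stated that total Borda satisfaction
  under Monroe's voting system can be approximated within
  $0.715-\epsilon$ in randomized polynomial time. We give a short proof
  of a stronger theorem: the ratio $\frac34-\epsilon$ is achievable
  deterministically. We use the standard greedy algorithm, one exchange
  argument, and one count. In particular, we avoid the sampling lemma of
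  the original proof, which turns out to be false. We also show that
  the problem has no PTAS unless $\p=\np$.
\end{abstract}

\section{Introduction}

A group that can afford only a few shared resources has to decide which
ones to get and who will use each of them. Suppose that a school can
run $K$ out of $m$ proposed seminars. Each of its $n$ students ranks
the proposals and will attend one seminar. A student sent to the $p$'th
seminar on his or her list has Borda satisfaction $m-p$, and the school
wants the total satisfaction to be large. If the seminars must be
equally full, this is Monroe's multiwinner voting system~\cite{monroe}.
If their sizes are unrestricted, it is the system of Chamberlin and
Courant~\cite{cc}.

Finding the winners is $\np$-hard in both systems~\cite{prz,lb,bsu},
which led Skowron, Faliszewski, and Slinko~\cite{sfs,sfs-journal} to
study approximation. Their central and most involved result, which we
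take as their main theorem, is a randomized
$(0.715-\epsilon)$-approximation for Monroe's
system~\cite[Theorem~11]{sfs}. The argument analyzes a greedy procedure
for small $K/m$ and a sampling procedure for large $K/m$, applies a
concentration inequality, and solves a cubic equation to find where the
two guarantees meet. We know of no other proof in the literature.

We show that a single argument covers all values of $K/m$. Our results
are these:
\begin{enumerate}
\item For Monroe's system there is a deterministic
  $(\frac34-\epsilon)$-approximation (Theorem~\ref{thm:main}). The
  entire proof is in Section~\ref{sec:monroe}. The only outside fact it
  uses is that maximum-weight bipartite matchings can be computed in
  polynomial time.
\item The sampling lemma behind the original bound is false (see the
  end of Section~\ref{sec:monroe}). We prove the approximability
  theorem with a different algorithm, and make no claim about the
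  particular combination of procedures used in~\cite{sfs}.
\item Monroe's system has no polynomial-time approximation scheme
  (PTAS) unless $\p=\np$ (Proposition~\ref{prop:noptas}). This answers
  a question from~\cite{sfs}.
\end{enumerate}
For completeness, we also prove the other theorems of~\cite{sfs}: its
six inapproximability results and its PTAS for Chamberlin and Courant's
system. These proofs condense known arguments, and
Theorem~\ref{thm:main} does not depend on them.

The algorithm that we analyze is not new. Lu and Boutilier~\cite{lb}
used it for Chamberlin and Courant's system. Skowron et
al.~\cite{sfs-practice,sfs-journal} adapted it to Monroe's, under the
name GM, and obtained the ratio $1-\frac1e$ from submodularity and the
theorem of Nemhauser, Wolsey, and Fisher~\cite{nwf}. Our analysis
sharpens the basic inequality of~\cite{nwf}. It uses the usual
decomposition of two matchings into alternating paths, and a variant of
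the pigeonhole count in~\cite[Lemma~9]{sfs}. The new step is to refill
the places that these paths vacate. For Chamberlin and Courant's
system, Munagala, Shen, and Wang~\cite{msw} had already improved on
$1-\frac1e$ through a nonlinear relation, different from ours, between
the greedy gain and the remaining gap.

The constant $\frac34$ also arises in general submodular maximization.
Filmus, Schwartz, and Smal~\cite{fss}, following Feldman, Naor, and
Schwartz~\cite{fns}, obtain the ratio $1-(1-c)^{1/c}$ when a fraction
$c$ of the ground set is to be chosen. Using this in place of sampling
for $K\ge m/2$ offers another way to repair the original argument. That
route keeps the case distinction and needs submodularity, a continuous
greedy process, and pipage rounding. Ours needs none of these.

\section{Preliminaries}

We describe the elections, then the optimization problems, and then the
hard problems used in Section~\ref{sec:hard}.\medskip

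\noindent\textbf{Preferences and Scores.}\quad
There are $n$ \emph{agents} and a set $A$ of $m\ge2$
\emph{alternatives}. Each agent $v$ ranks $A$, and
$\pos_v(a)\in\{1,\dots,m\}$ is the position of $a$ in this ranking. Fix
a strictly increasing function $\alpha\colon\mathbb N\to\mathbb N$ with
$\alpha(0)=0$, and note that $\alpha(x)\ge x$. An agent $v$ assigned to
$a$ has \emph{dissatisfaction} $\alpha(\pos_v(a)-1)$ and
\emph{satisfaction} $\alpha(m-\pos_v(a))$. This covers all the normal
scoring functions of~\cite{sfs}. The \emph{Borda} case is
$\alpha(x)=x$, and we call $m-\pos_v(a)$ the \emph{score} that $v$
gives to $a$. When a set appears in the description of a ranking, its
members are ordered arbitrarily.\medskip

\noindent\textbf{The Assignment Problems.}\quad
An instance consists of the rankings and a number $K$, $1\le K\le m$.

\begin{definition}
  A \emph{CC assignment} selects a \emph{committee} of $K$ alternatives
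  and assigns every agent to one of them. It is a \emph{Monroe
  assignment} if each committee member receives exactly $q=n/K$ agents.
\end{definition}

As in~\cite{sfs}, Monroe instances have $K$ dividing $n$. For either
system one may minimize the total or the largest dissatisfaction, or
maximize the total or the smallest satisfaction. We write $\OPT$ for
the optimal value.\medskip

\noindent\textbf{Computational Complexity.}\quad
A \emph{$\beta$-approximation} is a polynomial-time algorithm that
finds an assignment of value at least $\beta\cdot\OPT$ (at most
$\beta\cdot\OPT$ when minimizing). \textsc{Vertex-Cover} is
$\np$-hard~\cite{gj}, and \textsc{Set-Cover} is $\mathrm{W[2]}$-hard
when parameterized by the size of the cover~\cite{df}. In \textsc{X3C}
we are given a set $U$ of size divisible by three and a family of
triples from $U$, with each element in at most three triples. It is
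$\np$-hard to decide whether $|U|/3$ of the triples are pairwise
disjoint~\cite{gj}. For some constant $\delta>0$, this remains
$\np$-hard under the promise that no-instances have at most
$(1-\delta)|U|/3$ pairwise disjoint triples (Petrank~\cite{petrank};
see~\cite[Theorem~2.2]{or} for this form).

\section{Hardness of Approximation}\label{sec:hard}

We first recall why total satisfaction is the objective to approximate.
For Monroe's system, the construction of~\cite[Theorem~5]{sfs} in fact
rules out the other three at once.

\begin{theorem}\label{thm:hard-monroe}
  Unless $\p=\np$, Monroe's system has no constant-factor approximation
  for total or largest dissatisfaction. If $\alpha$ is polynomially
  bounded, the same holds for smallest satisfaction.
\end{theorem}
\begin{proof}
  Take an \textsc{X3C} instance with $r\ge|U|/3$ triples. The
  alternatives are the triples and a set $B$ of $L\ge3$ dummies. Each
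  $x\in U$ gives one agent and each $b\in B$ gives three agents, with
  the respective rankings
  \[
    \text{triples containing }x\succ B\succ\text{other triples},
    \qquad
    b\succ B\setminus\{b\}\succ\text{triples}.
  \]
  Let $K=|U|/3+L$, so that $q=3$. An exact cover together with $B$
  yields total dissatisfaction at most $|U|\alpha(2)$ and smallest
  satisfaction at least $L-3$.

  Conversely, suppose that all agents get one of their top $L$
  alternatives. Then the dummies are filled by their own agents, so
  every element is assigned to a triple containing it, and we have an
  exact cover. In a no-instance, therefore, some agent has
  dissatisfaction at least $L$ and satisfaction at most $\alpha(r)$. To
  obtain a gap larger than a given $c\ge1$, take $L>c|U|\alpha(2)$ for
  dissatisfaction and $L>c\,\alpha(r)+3$ for satisfaction.
\end{proof}

The next two reductions are simplified forms of those
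in~\cite[Theorems~3 and~7]{sfs}.

\begin{theorem}\label{thm:hard-cc}
  Chamberlin and Courant's system has no constant-factor approximation
  for total or largest dissatisfaction unless $\p=\np$, and none for
  smallest Borda satisfaction unless $\mathrm{FPT}=\mathrm{W[2]}$.
\end{theorem}
\begin{proof}
  Fix $c\ge1$. Given a graph with $n$ edges, let the edges be the
  agents. The alternatives are the vertices and $L>cn\alpha(1)$ private
  dummies for each edge. An edge ranks its endpoints first and its own
  dummies next. A vertex cover of size $K$ gives total dissatisfaction
  at most $n\alpha(1)$. Conversely, if every dissatisfaction is below
  $L$, then replacing each selected dummy by an endpoint of its edge
  gives a vertex cover of size at most $K$.

  For satisfaction, take a \textsc{Set-Cover} instance with $r$ sets
  and parameter $K$. The alternatives are the sets and
  $t=\lceil c(K+1)\rceil$ blocks of $r$ dummies each. For each element
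  $x$ and each union $Z$ of $K$ blocks, there is an agent with the
  ranking
  \[
    \text{sets containing }x\succ\text{dummies outside }Z\succ\text{the rest}.
  \]
  A cover by $K$ sets gives everyone satisfaction at least $tr$. If
  there is no such cover, then any committee misses all sets containing
  some $x$, and its dummies lie in some $Z$. The corresponding agent
  has satisfaction below $(K+1)r\le tr/c$. There are $\binom tK$ agents
  per element, so the reduction runs in FPT time.
\end{proof}

Under Monroe's system, even total satisfaction cannot be approximated
arbitrarily well.

\begin{proposition}\label{prop:noptas}
  Unless $\p=\np$, there is no PTAS for total Borda satisfaction under
  Monroe's system.
\end{proposition}
\begin{proof}
  Take an instance of the promise version of \textsc{X3C}. Its $n=3K$
  elements are the agents and its $m\le3K$ triples are the
  alternatives; we may assume that $m\ge K$. Number the triples. Each
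  agent ranks first the triples containing it and then the others in
  numerical order. An exact cover gives $\OPT\ge nm(1-3/m)$.

  In a no-instance, at least $\delta K$ members of any committee
  receive an agent that they do not contain. Such an agent ranks triple
  number $p$ in position $p$ or later, so the positions of the assigned
  alternatives sum to at least $(\delta K)^2/2$. As $nm\le9K^2$, we get
  $\OPT\le nm(1-\delta^2/18)$. For large $m$ this is a constant gap.
\end{proof}

\section{Approximation Algorithms}

From now on the objective is total Borda satisfaction. For each system
we define a value $f(S)$ for sets $S$ of at most $K$ alternatives. When
$|S|=K$, it is the best satisfaction achievable with committee $S$. We
use the same algorithm for both systems.

\begin{quote}
  \textbf{Greedy.} Start with $S_0=\emptyset$. For $i=0,\dots,K-1$, let
  $S_{i+1}=S_i\cup\{a\}$, where $a\notin S_i$ maximizes
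  $f(S_i\cup\{a\})$. Return a best assignment with committee $S_K$.
\end{quote}

\subsection{Monroe's System}\label{sec:monroe}

Give each alternative $q$ \emph{seats}. A \emph{seating} of $S$ fills
all seats of $S$ with distinct agents, and its value is the sum of the
scores that these agents give to their alternatives. Let $f(S)$ be the
largest value of a seating of $S$. This is a maximum-weight matching
problem, so Greedy runs in polynomial time.

Consider round $i$ and write $S=S_i$. Let
\[
  g=g_i=\frac{f(S_{i+1})-f(S_i)}{q}\ge0
\]
be the gain per seat. Fix a best seating $M$ of $S$, and call the
$(K-i)q$ agents that it leaves out \emph{free}. An alternative is
\emph{popular} if at least $q$ free agents give it a score above $g$.
Let $C$ be the set of popular alternatives. Then $C\subseteq S$, since
adding a popular alternative from outside $S$ would gain more than
$qg$.

The classical analysis of Greedy rests on the bound
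$\OPT-f(S)\le qgK$. We save $qg$ for each popular alternative, because
an agent who leaves such an alternative has a good replacement.

\begin{lemma}\label{lem:exchange}
  $\OPT-f(S)\le qg\,(K-|C|)$.
\end{lemma}
\begin{proof}
  Let $M^*$ be a best seating of an optimal committee $O$; it seats
  every agent. Draw an arc from each seat of $O$ to its agent under
  $M^*$, and from each nonfree agent to its seat under $M$. In-degrees
  and out-degrees are at most one, so the arcs form disjoint paths and
  cycles. The paths start exactly at the seats of $O\setminus S$. They
  end exactly at the free agents and at the seats of $S\setminus O$.

  To \emph{switch} a path or cycle is to change $M$ by moving the
  agents on it to their seats under $M^*$. Its \emph{profit} is the
  resulting change in value. The profits sum to $\OPT-f(S)$. Switching
  a cycle gives another seating of $S$, so no cycle has positive
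  profit. Hence the profits of the paths sum to at least $\OPT-f(S)$.

  Fix $a\in O\setminus S$ and switch the $q$ paths that start at its
  seats. Each of them either uses one free agent or vacates one seat of
  $S\setminus O$. Refill the vacated seats with free agents, one at a
  time. Before each refill, fewer than $q$ free agents have been used.
  So one is always available, and for a seat of $C$ we can take one who
  gives it a score above $g$. The result is a seating of $S\cup\{a\}$,
  and by the greedy choice
  \[
    qg\ \ge\ (\text{total profit of these paths})
       +g\cdot(\text{number of them ending at seats of }C).
  \]
  Sum this over $a\in O\setminus S$. Every seat of $C\setminus O$ ends
  exactly one path, so
  \[
    qg\,|O\setminus S|\ \ge\ \OPT-f(S)+qg\,|C\setminus O|.
  \]
  Finally,
  $|O\setminus S|-|C\setminus O|\le|O\setminus C|-|C\setminus O|=K-|C|$.
\end{proof}

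Under Borda scores, a small gain forces many alternatives to be
popular. This makes the bound quadratic in $g$.

\begin{lemma}\label{lem:square}
  $\OPT-f(S_i)\le nm\,h_i^2$, where $h_i=\dfrac{g_i}{m}+\dfrac1{K-i}$.
\end{lemma}
\begin{proof}
  Put $j=K-i$, and let $u=m-|C|$ be the number of unpopular
  alternatives. Each of the $jq$ free agents gives a score above $g$ to
  at least $u-g-1$ of them, and each of them receives fewer than $q$
  such scores. Thus $jq(u-g-1)\le qm$, that is,
  \begin{equation}\label{eq:count}
    u\le g+1+m/j.
  \end{equation}
  Since $j\le K\le m$, we have $u\le g+2m/j$ and $K-|C|\le Ku/m$. Now
  Lemma~\ref{lem:exchange} and $qK=n$ give
  \[
    \frac{\OPT-f(S)}{nm}\le\frac gm\cdot\frac um
    \le\frac gm\Bigl(\frac gm+\frac2j\Bigr)\le h_i^2.\qedhere
  \]
\end{proof}

It remains to add up the rounds. Let $H_K=1+\frac12+\dots+\frac1K$.

\begin{theorem}\label{thm:main}
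  For total Borda satisfaction under Monroe's system, Greedy achieves
  the ratio $\frac34-4H_K/K$. For each fixed $\epsilon>0$, the problem
  has a deterministic $(\frac34-\epsilon)$-approximation.
\end{theorem}
\begin{proof}
  Consider the decreasing sequence
  \[
    e_i=\frac{\OPT}{nm}-\frac{h_0+\dots+h_{i-1}}{K},\qquad 0\le i\le K.
  \]
  We have $f(S_i)=\frac nK(g_0+\dots+g_{i-1})$, so
  Lemma~\ref{lem:square} gives $e_i\le h_i^2$ for $i<K$. We claim that
  $e_K\le e_0/4$. This is clear if $e_K\le0$. Otherwise, for each
  $i<K$,
  \[
    \sqrt{e_i}-\sqrt{e_{i+1}}
    =\frac{h_i/K}{\sqrt{e_i}+\sqrt{e_{i+1}}}\ge\frac1{2K}.
  \]
  Summing and using $e_0\le1$, we get
  $\sqrt{e_K}\le\sqrt{e_0}-\frac12\le\frac12\sqrt{e_0}$, as claimed.
  Since $e_K=(\OPT-f(S_K))/(nm)-H_K/K$, the claim says that
  \[
    f(S_K)\ge\tfrac34\OPT-nm\,H_K/K.
  \]
  Averaging any assignment over all permutations of the alternatives
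  shows that $\OPT\ge n(m-1)/2\ge nm/4$, and the first statement
  follows. For the second, run Greedy if $4H_K/K\le\epsilon$. Otherwise
  $K$ is bounded by a constant depending only on $\epsilon$, and we try
  all $\binom mK$ committees.
\end{proof}

Taking $\epsilon=0.035$ gives the ratio $0.715$ with certainty. The
better ratio $1-\frac{K-1}{2(m-1)}-\epsilon$ that \cite{sfs} obtains
for small $K/m$ follows as well. Indeed, $u\ge m-i$, so
\eqref{eq:count} gives $g_i\ge m-1-i-m/(K-i)$. Summing over $i$ yields
$f(S_K)\ge n(m-1-\frac{K-1}{2}-mH_K/K)$, while $\OPT\le n(m-1)$, and
bounded $K$ is handled as before.\medskip

\noindent\textbf{The Original Sampling Lemma.}\quad
According to~\cite[Lemma~10]{sfs}, a uniformly random committee,
optimally assigned, achieves the expected ratio
\[
  \frac12\Bigl(1+\frac Km-\frac{K^2}{m^2-m}+\frac{K^3}{m^3-m^2}\Bigr).
\]
Suppose that all agents have the same ranking. A random committee then
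has expected value $n(m-1)/2$, whereas $\OPT=n(2m-K-1)/2$. For $m=4$
and $K=2$ the ratio is $\frac35$, but the formula gives $\frac23$. For
large $m$ and $K/m\to0.57$ the ratio tends to $1/1.43<0.7$, but the
formula gives about $0.715$. The proof in~\cite{sfs} conditions on the
sample containing $i$ members of an optimal committee and averages the
other members over $m-i$ positions, although they range over only $m-K$
alternatives. Our example does not refute the guarantee stated there
for the combined algorithm, but it does invalidate its proof.

\subsection{Chamberlin and Courant's System}

Here $f(S)$ is the sum, over the agents, of the highest score given to
a member of $S$ (zero if $S=\emptyset$). The following is a coarse form
of the argument of Munagala et al.~\cite{msw}, who obtain a better
dependence on $K$.

\begin{theorem}\label{thm:ptas}
  Total Borda satisfaction under Chamberlin and Courant's system admits
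  a PTAS.
\end{theorem}
\begin{proof}
  Some round $i$ of Greedy gains at most $nm/K$. Let $m-1-\rho_v$ be
  the contribution of agent $v$ to $f(S_i)$. Added to $S_i$
  individually, the top $\rho_v$ alternatives of $v$ would raise this
  contribution by $\rho_v,\dots,2,1$. Summing the gains of all
  alternatives, we get $\sum_v\rho_v^2/2\le m\cdot nm/K$. By the
  Cauchy--Schwarz inequality, $\sum_v\rho_v\le nm\sqrt{2/K}$. Hence
  \[
    f(S_K)\ge f(S_i)\ge\bigl(1-2\sqrt{2/K}\bigr)\,n(m-1).
  \]
  This is at least $(1-\epsilon)\OPT$ when $K\ge8/\epsilon^2$. For
  smaller $K$ we try all committees.
\end{proof}

\section{Conclusions}

Apart from exhaustive search for committees of bounded size, one greedy
algorithm gives both positive theorems of Skowron, Faliszewski, and
Slinko, and it improves their ratio for Monroe's system.
Table~\ref{tab:summary} collects the results. The best ratio achievable
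in polynomial time for Monroe's system remains unknown. We also do not
know whether Greedy itself achieves $\frac34$ for every $K$, which
would make the exhaustive search unnecessary.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Objective & Monroe & Chamberlin--Courant\\
\hline
total Borda satisfaction & $\frac34-\epsilon$ (Thm.~\ref{thm:main})
  & PTAS (Thm.~\ref{thm:ptas})\\
 & no PTAS (Prop.~\ref{prop:noptas}) & \\
smallest satisfaction & hard (Thm.~\ref{thm:hard-monroe})
  & hard (Thm.~\ref{thm:hard-cc})\\
total or largest dissatisfaction & hard (Thm.~\ref{thm:hard-monroe})
  & hard (Thm.~\ref{thm:hard-cc})\\
\hline
\end{tabular}
\caption{Approximability of the two systems. ``Hard'' means that no
  constant factor is achievable, under the hypotheses of the theorem
  cited.}
\label{tab:summary}
\end{table}

\end{document}
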